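# The Kolmogorov 4/5 law without a dissipation hypothesis: stationary Navier–Stokes flows with a fixed smooth force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedrossian, Coti Zelati, Punshon-Smith and Weber proved the 4/5 law for stationary solutions of the stochastic 3D Navier–Stokes equations under an unverified hypothesis, weak anomalous dissipation. We prove the law unconditionally for stationary solutions driven by a class of smooth forces that do not depend on the viscosity. For white noise, the flux can be any fraction of the energy input less than one. If part of the noise is fractional, with any Hurst index below 1/2, weak anomalous dissipation holds and the flux is the entire dissipation. For general white noise, we show that the hypothesis is necessary for the law with full flux, and that it implies the law along individual trajectories.

## 1. Setting and known results

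Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its normalized measure, and let $\|\cdot\|$ be the $L^2$ norm. We consider mean-zero solutions on $\mathbb T^3$ of
$$du+(u\cdot\nabla u+\nabla p-\nu\Delta u)\,dt=dW,\qquad \operatorname{div}u=0. \tag{NS}$$

A *white noise* is $W=\sum_jG_j\beta_j$, with independent Brownian motions $\beta_j$ and mean-zero divergence-free fields $G_j$. Its energy input is $\varepsilon=\frac12\sum_j\|G_j\|^2<\infty$. Stationary martingale solutions are as in [1]. In particular they satisfy $\mathbf E\|u\|^4<\infty$ and $\nu\mathbf E\|\nabla u\|^2\le\varepsilon$.

Let $\delta_hu=u(\cdot+h)-u$, and let $\operatorname{av}_n$ be the average over $n\in\mathbb S^2$. Put
$$\Pi_\parallel(u,\ell)=-\frac5{4\ell}\operatorname{av}_n\int(\delta_{\ell n}u\cdot n)^3,\qquad 
\Pi_0(u,\ell)=-\frac3{4\ell}\operatorname{av}_n\int|\delta_{\ell n}u|^2\,\delta_{\ell n}u\cdot n,$$
$$m_\parallel(r)=\frac{15}{16}\int_{-1}^1(1-s^2)^2\cos(rs)\,ds,\qquad m_0(r)=\frac34\int_{-1}^1(1-s^2)\cos(rs)\,ds .$$
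Throughout, $(\Pi,m)$ is either pair, so each statement covers both the 4/5 law and the 4/3 law. Note that $m(0)=1$ and $|m(r)|\le C/(1+r^2)$.

For stationary solutions $u^\nu$ let $\Pi^\nu(\ell)=\mathbf E\,\Pi(u^\nu,\ell)$. Given $\ell_\nu\to0$, we say that **the law holds with flux $\phi$ above $\ell_\nu$** if
$$\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell_\nu\le\ell\le\ell_I}|\Pi^\nu(\ell)-\phi|=0 .$$
Let $\overline\Pi{}^\nu(\ell)=\lim_{T\to\infty}\frac1T\int_0^T\Pi(u^\nu(t),\ell)\,dt$ be the time average along one trajectory. We say that the law holds **pathwise** if the stronger statement
$$\lim_{\ell_I\to0}\limsup_{\nu\to0}\,\mathbf E\sup_{\ell_\nu\le\ell\le\ell_I}|\overline\Pi{}^\nu(\ell)-\phi|=0$$
is true.

**Previous work.** The main theorem of [1] says that the law holds with flux $\varepsilon$ above some $\ell_\nu$, provided that
$$\nu\,\mathbf E\|u^\nu\|^2\to0. \tag{WAD}$$
That paper asks whether such solutions exist (Remark 1.6). It conjectures that (WAD) is necessary (Remark 1.14), and it asks about noise colored in time (Problem 8). The best later results I know are these.

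- Dudley [2] characterized the law with a general flux $\phi$. It holds exactly when the dissipation at wavenumbers tending to infinity, plus the energy defect, accounts for $\phi$. This criterion and the local laws of Papathanasiou [3] are conditional.
- Hofmanová, Pappalettera, Zhu and Zhu [4] proved a time-integrated law for the solutions constructed in [6], following [5]. Those solutions live on a finite time interval. Their forces depend on $\nu$ and are not uniformly smooth.
- Uniform regularity bounds give sufficient conditions on $\ell_\nu$ [4, 7, 8].
- Bedrossian, Blumenthal and Punshon-Smith [9] proved the analogous law for a passive scalar. There the diffusivity vanishes while the viscosity stays fixed.

I know of no earlier proof that the law holds with nonzero flux for any family of stationary martingale solutions of (NS) with a $\nu$-independent force.

## 2. Results

We use forces given by finite sums
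$$W=\alpha\sum_ih_i(x_1,x_2)\,\beta_i^H+e_3\sum_jg_j(x_1,x_2)\,\beta_j, \tag{1}$$
with $\alpha>0$ and the following ingredients.

- The $g_j$ are mean-zero eigenfunctions of the Laplacian on $\mathbb T^2$.
- The $h_i$ are horizontal Stokes eigenfunctions, $-\Delta h_i=\Lambda_ih_i$ with $\Lambda_i>0$. We require $V\cdot\nabla V$ to be a gradient for every $V$ in their span. This holds for parallel shears, and whenever all the $\Lambda_i$ are equal.
- The $\beta_j$ are Brownian motions and the $\beta_i^H$ are fractional Brownian motions of index $H\in(0,\frac12]$, all independent.

Put $a=\frac12\sum\|h_i\|^2$ and $b=\frac12\sum\|g_j\|^2$. For $H=\frac12$ and $\alpha=1$, (1) is a fixed white noise with $\varepsilon=a+b$. Section 3 constructs a spatially smooth, $x_3$-independent stationary solution $u^\nu$ for each such force. Theorems A and B concern this solution.

The *shear case* of (1) is
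$$W=\alpha e_1\sum_{n\ge1}\sqrt{2a_n}\,(\beta^H_n\cos nx_2+\tilde\beta^H_n\sin nx_2)
+e_3\sum_{p\in\mathbb Z^2,\ p_1\ge1}\sqrt{2b_p}\,(\beta_p\cos p\cdot x+\tilde\beta_p\sin p\cdot x),$$
with $a=\sum a_n>0$ and $b=\sum b_p>0$. Four forced modes suffice. Let $N$ be standard normal and let $X$ be an independent exponential variable of mean one. Define
$$\sigma^2=\Gamma(2H+1)\sum_na_nn^{2-4H},\qquad \eta=\alpha^{-1/3}\nu^{(1+H)/3},\qquad K_p=\big(\tfrac32\,p_1\sigma|N|X\big)^{1/3}.$$

**Theorem A.** In the shear case let $\nu\to0$. The amplitude $\alpha$ may be fixed, or may depend on $\nu$ provided that $\eta\to0$.

1. Uniformly over all scales $\ell\in(0,\infty)$,
$$\Pi^\nu(\ell)=\sum_pb_p\big[m(\ell|p|)-\mathbf E\,m(\ell K_p/\eta)\big]+o(1).$$
2. The law holds with flux $b$ above $\ell_\nu$ if and only if $\ell_\nu/\eta\to\infty$. It then holds pathwise.
3. We have $\nu\mathbf E\|\nabla u_1^\nu\|^2=\sigma^2\alpha^2\nu^{1-2H}$, $u_2^\nu=0$, $\nu\mathbf E\|\nabla u^\nu_3\|^2=b$, and
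$$\mathbf E\|u_3^\nu\|^2\sim\frac{\eta^2}{\nu}\sum_pb_p\,\mathbf EK_p^{-2}.$$

The last sum is finite. With Poincaré's inequality, the theorem gives three consequences.

**Corollary.**

(i) *Fixed white noise* ($H=\frac12$, $\alpha=1$). The law holds with flux $\varepsilon-a$, precisely in the range $\ell\gg\sqrt\nu$. The ratio $a/\varepsilon$ can be any number in $(0,1)$. The component $u_3^\nu$ has bounded energy and dissipates at the constant rate $b$.

(ii) *Fixed Gaussian force* ($H<\frac12$, $\alpha=1$). Condition (WAD) holds. The law holds with flux equal to the full dissipation $\lim\nu\mathbf E\|\nabla u^\nu\|^2=b>0$, precisely in the range $\ell\gg\nu^{(1+H)/3}$.

(iii) *White noise whose coefficients converge in $C^\infty$* ($H=\frac12$, $\nu^{3/2}\ll\alpha_\nu\ll1$). Condition (WAD) holds, and the law holds with flux equal to the limiting energy input $b$.

A nonzero flux is not special to shears.

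**Theorem B.** Consider any force (1) with $H=\frac12$ and $\alpha=1$. If $h_i\cdot\nabla g_j\equiv0$ for all $i,j$, then $\Pi^\nu\equiv0$. Otherwise there is $\phi_0>0$ such that every sequence $\nu\to0$ has a subsequence along which the law holds with a flux $\phi\in[\phi_0,b]$.

For example, this gives a positive flux for the noise that excites all $x_3$-independent modes with $|k|=1$ equally.

The last theorem applies to every force and solution allowed in [1]. Let $S_2^\nu(\ell)=\mathbf E\operatorname{av}_n\|\delta_{\ell n}u^\nu\|^2$.

**Theorem C.** Let $u^\nu$ be any stationary martingale solutions with a fixed white noise. Energy balance is not assumed.

1. Let $\ell_\nu\to0$. The law with flux $\varepsilon$ holds above $c\ell_\nu$ for every $c>0$ if and only if $\nu S_2^\nu(\ell_\nu)/\ell_\nu^2\to0$. It then holds pathwise.
2. The law with flux $\varepsilon$ holds above some $\ell_\nu$ if and only if (WAD) holds. The same equivalence is true for the pathwise law.

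Part 2 proves the conjecture of [1]. Its version for means can also be deduced from [2]. The additions in Theorem C are the pathwise conclusion and the necessity in part 1.

**Scope.** I do not prove (WAD) for a fixed, purely white noise. It is in fact impossible for $x_3$-independent solutions with nonzero smooth white noise, so some loss in Corollary (i) is unavoidable in this class. To see this, note that the horizontal part $u_h$ solves the 2D equations. Hence $\nu\mathbf E\|\nabla u_h\|^2=a$ and $\nu\mathbf E\|\Delta u_h\|^2=a'$, where $a'$ is the enstrophy input [10]. If $a>0$, interpolation gives $\nu\mathbf E\|u_h\|^2\ge a^2/a'$. If $a=0$, then $u_3$ solves the stochastic heat equation.

**Sources of the methods.** Treating $u_3$ as a passive scalar is classical. It is used in [5, 6], and the resulting split cascade is known to physicists [11]. The rescaling in Section 3 is of Kuksin's type [10]. Path representations for shear flows appear in [12, 13]. The spectral argument in Section 6, Step 2, follows the idea of [14, 15].

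## 3. Construction of the solutions

Take all driving processes two-sided, and set
$$Z_i(\tau)=\int_{-\infty}^\tau e^{-\Lambda_i(\tau-r)}d\beta_i^H(r),\qquad V(\tau)=\sum_iZ_i(\tau)h_i .$$
Each $Z_i$ is a continuous, centered, stationary Gaussian process. It solves $dZ_i=-\Lambda_iZ_i\,d\tau+d\beta_i^H$ and has variance $H\Gamma(2H)\Lambda_i^{-2H}$ [16].

Let $\lambda=\alpha\nu^{-1-H}=\eta^{-3}$, and let $\mathcal S_{r,\tau}$ be the solution operator of $\partial_\tau f+\lambda V\cdot\nabla f=\Delta f$ on $\mathbb T^2$. For mean-zero $g$, the energy identity gives
$$\|\mathcal S_{r,\tau}g\|\le e^{-(\tau-r)}\|g\|,\qquad \int_0^\infty\|\nabla\mathcal S_{0,\tau}g\|^2d\tau=\tfrac12\|g\|^2. \tag{2}$$

Define $\vartheta(\tau)=\sum_j\int_{-\infty}^\tau\mathcal S_{r,\tau}g_j\,d\beta_j(r)$, as a Wiener integral conditionally on $Z$. The pair $(Z,\vartheta)$ is stationary and adapted, and
$$d\vartheta+\lambda V\cdot\nabla\vartheta\,d\tau=\Delta\vartheta\,d\tau+\sum_jg_j\,d\beta_j .$$
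Subtracting $\sum g_j\beta_j$ gives a pathwise linear parabolic equation with spatially smooth coefficients. So $\vartheta$ has continuous paths in every $H^s$.

By the Itô isometry and the stationarity of $V$,
$$\mathbf E|\hat\vartheta(k)|^2=\sum_j\int_0^\infty\mathbf E\big|\widehat{\mathcal S_{0,\tau}g_j}(k)\big|^2d\tau. \tag{3}$$
The isometry and (2) also give
$$\mathbf E\big[\|\vartheta(\tau)\|^2\mid Z\big]\le b,\qquad \mathbf E\|\nabla\vartheta\|^2=b. \tag{4}$$
Since $\vartheta$ is conditionally Gaussian, $\|\vartheta\|$ has all moments.

Now put
$$u^\nu(t)=\big(\alpha\nu^{-H}V(\nu t),\ \nu^{-1/2}\vartheta(\nu t)\big).$$
The horizontal nonlinearity is a gradient. Therefore $u^\nu$ solves (NS) with force (1), driven by $\nu^{-H}\beta_i^H(\nu t)$ and $\nu^{-1/2}\beta_j(\nu t)$. These have the same joint law as $\beta_i^H$ and $\beta_j$. For $H=\frac12$, $u^\nu$ is a stationary martingale solution in the sense of [1], and it satisfies energy balance.

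## 4. The spectral identity and Theorem C

We begin with a Fourier form of the Kármán–Howarth relation. For $k\neq0$ let
$$t_k(u)=\operatorname{Re}\big(\overline{\hat u(k)}\cdot\widehat{u\cdot\nabla u}(k)\big).$$

**Lemma 1.** If $u\in H^1(\mathbb T^3)$ is mean-zero and divergence-free, then
$$\Pi(u,\ell)=\sum_kt_k(u)\,m(\ell|k|),\qquad \sum_k|k|^{-2}|t_k(u)|\le C\|u\|^2\|\nabla u\|.$$

*Proof.* We have $|t_k|\le|k||\hat u(k)|\,\|u\|^2$ and $\sum|k|^{-4}<\infty$. The bound follows by Cauchy–Schwarz.

Let $Du=u(\cdot+\ell n)-u(\cdot-\ell n)$. Expanding and translating gives
$$\int(\delta_{\ell n}u\cdot n)^3=3\int(u\cdot n)^2\,Du\cdot n,$$
$$\int|\delta_{\ell n}u|^2\delta_{\ell n}u\cdot n=\int|u|^2\,Du\cdot n+2\int(u\cdot n)\,u\cdot Du .$$
Since $u\otimes u\in L^2$, Parseval's identity applies, with $\widehat{Du}(k)=2i\sin(\ell k\cdot n)\hat u(k)$.

Write $n=sk/|k|+n^\perp$, where $s$ is uniform on $[-1,1]$. Average over $n^\perp$, use $k\cdot\hat u(k)=0$, and integrate by parts once in $s$. This gives
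$$\operatorname{av}_n\,n_i\sin(\ell k\cdot n)=\tfrac\ell3\,m_0(\ell|k|)\,k_i,$$
$$\operatorname{av}_n\,n_in_j\,(n\cdot\hat u)\sin(\ell k\cdot n)=\tfrac{\ell}{15}\,m_\parallel(\ell|k|)\,(k_i\hat u_j+k_j\hat u_i).$$
The term containing $|u|^2$ averages to zero. Since $u\cdot\nabla u=\operatorname{div}(u\otimes u)$, the two sphere averages equal $-\frac45\ell\sum t_km_\parallel(\ell|k|)$ and $-\frac43\ell\sum t_km_0(\ell|k|)$. ∎

We use one notation for two settings.

- In Theorem C, let $w=u^\nu$ and $\varepsilon_k=\frac12\sum_j|\hat G_j(k)|^2$.
- In Theorems A and B, let $w=u_3^\nu$ and $\varepsilon_k=\frac12\sum_j|\hat g_j(k)|^2$. Here only the third component contributes to $t_k$.

Set
$$d_k=\nu|k|^2\mathbf E|\hat w(k)|^2,\qquad R_\nu(\ell)=\sum_k\frac{d_k}{1+\ell^2|k|^2}.$$
In both settings $\sum d_k\le\sum\varepsilon_k$. In the second, $d_k=|k|^2\mathbf E|\hat\vartheta(k)|^2$ and both sums equal $b$.

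**Lemma 2.** In both settings,
$$\Pi^\nu(\ell)=\sum_k(\varepsilon_k-d_k)\,m(\ell|k|). \tag{5}$$
If $\ell_\nu\to0$ and $R_\nu(\ell_\nu)\to0$, then the law holds pathwise with flux $\sum\varepsilon_k$ above $\ell_\nu$.

*Proof.* By Lemma 1, $(|k|^{-2}t_k(u^\nu(t)))_k$ is an integrable stationary process with values in $\ell^1$. By the vector-valued Birkhoff theorem, its time averages converge almost surely and in mean. Write bars for time averages. Almost surely, $\overline\Pi{}^\nu(\ell)=\sum\bar t_km(\ell|k|)$ for all $\ell$, and $\mathbf E\overline\Pi{}^\nu=\Pi^\nu$.

Itô's formula for a single mode gives
$$\tfrac12\,d|\hat w(k)|^2=\big(\varepsilon_k-t_k-\nu|k|^2|\hat w(k)|^2\big)dt+dM_k,\qquad \mathbf EM_k(T)^2=O(T).$$
Integrate, divide by $T$, and let $T\to\infty$. We get $\bar t_k=\varepsilon_k-\bar d_k$, where $\bar d_k\ge0$ is the time average of $\nu|k|^2|\hat w(k)|^2$ and $\mathbf E\bar d_k=d_k$. This proves (5), and also
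$$\mathbf E\sup_{\ell\ge\ell_\nu}\Big|\overline\Pi{}^\nu(\ell)-\sum_k\varepsilon_km(\ell|k|)\Big|\le CR_\nu(\ell_\nu).$$
Finally, $\sum\varepsilon_km(\ell|k|)\to\sum\varepsilon_k$ as $\ell\to0$. ∎

**Proof of Theorem C.** We have
$$S_2^\nu(\ell)=2\sum_k\Big(1-\frac{\sin\ell|k|}{\ell|k|}\Big)\mathbf E|\hat u(k)|^2 .$$
Hence $\nu S_2^\nu(\ell)/\ell^2$ and $R_\nu(\ell)$ are comparable, with absolute constants.

If $R_\nu(\ell_\nu)\to0$, then $R_\nu(c\ell_\nu)\to0$ for every $c>0$, and Lemma 2 applies.

Conversely, suppose the law holds above every $c\ell_\nu$. Let $\mu$ be a subsequential vague limit on $[0,\infty)$ of the measures $\sum d_k\delta_{\ell_\nu|k|}$, whose masses are at most $\varepsilon$. We have $\Pi^\nu(c\ell_\nu)\to\varepsilon$, and $m$ vanishes at infinity. So (5) gives $\int m(c\kappa)\,\mu(d\kappa)=0$ for all $c>0$. Letting $c\to0$ shows that $\mu=0$. Since $(1+\kappa^2)^{-1}$ also vanishes at infinity, $R_\nu(\ell_\nu)\to0$. This proves part 1.

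For part 2, note that $R_\nu(\ell)\le\nu\mathbf E\|u^\nu\|^2/\ell^2$. So (WAD) gives the pathwise law when $\ell_\nu\to0$ slowly enough. Conversely, if the law holds above $\ell_\nu$, it holds above every $c\sqrt{\ell_\nu}$. By part 1,
$$\nu\mathbf E\|u^\nu\|^2\le2R_\nu(1)\le2R_\nu(\sqrt{\ell_\nu})\to0. \qquad∎$$

## 5. Proof of Theorem A

Here $V=v(\tau,x_2)e_1$. The Gaussian field $v$ is stationary in both variables and does not depend on $\nu$. Its derivative $\partial_2v$ is jointly continuous and has variance $\sigma^2$. Write $\partial_2v(0,0)=\sigma N$. The exact identities in part 3 follow from this and (4).

Let $f_p(t)=\mathcal S_{0,\eta^2t}\,e^{ip\cdot x}$. The operator $\mathcal S$ is real, so the cosine and sine terms in (3) combine. For every function $q\ge0$,
$$\sum_kq(|k|)\,\mathbf E|\hat\vartheta(k)|^2=2\eta^2\sum_pb_p\int_0^\infty\sum_kq(|k|)\,\mathbf E|\hat f_p(t,k)|^2\,dt. \tag{6}$$

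**Step 1: the spectrum of $f_p$.** Define
$$c_\eta(t,\xi)=\sum_ke^{i\xi\eta k_2}\,\mathbf E|\hat f_p(t,k)|^2=\mathbf E\int f_p(t,x+\eta\xi e_2)\overline{f_p(t,x)}\,dx .$$
The Feynman–Kac formula, with $Y_r=x_2+\sqrt2B_r$, gives
$$\mathcal S_{0,\tau}e^{ip\cdot x}=e^{ip_1x_1-p_1^2\tau}\,\mathbf E_B\exp\Big(ip_2Y_\tau-i\lambda p_1\int_0^\tau v(\tau-r,Y_r)\,dr\Big).$$
Take Brownian motions $B,B'$ independent of each other and of $v$. Use Brownian scaling, the identity $\lambda\eta^2=\eta^{-1}$, and the translation invariance of the law of $v$. This yields
$$c_\eta(t,\xi)=e^{-2p_1^2\eta^2t}\,\mathbf E\exp\Big(ip_2\eta\big(\xi+\sqrt2(B_t-B'_t)\big)-ip_1D_\eta\Big), \tag{7}$$
where
$$D_\eta=\frac1\eta\int_0^t\Big[v\big(\eta^2(t-r),\eta\xi+\sqrt2\eta B_r\big)-v\big(\eta^2(t-r),\sqrt2\eta B'_r\big)\Big]dr .$$

As $\eta\to0$, almost surely
$$D_\eta\to\sigma N\Big(\xi t+\sqrt2\int_0^t(B_r-B_r')\,dr\Big).$$
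The second term in the bracket is centered Gaussian with variance $4t^3/3$. Put $\gamma=p_1\sigma N$. By bounded convergence,
$$c_\eta(t,\xi)\to\mathbf E\exp\big(-i\xi\gamma t-\tfrac23\gamma^2t^3\big). \tag{8}$$
The Fourier support of $f_p$ lies in $\{k_1=p_1\}$, where $0\le\eta|k|-\eta|k_2|\le\eta p_1$. Lévy's continuity theorem therefore gives, for $\varphi\in C_c([0,\infty))$,
$$\sum_k\varphi(\eta|k|)\,\mathbf E|\hat f_p(t,k)|^2\to\mathbf E\big[\varphi(|\gamma|t)\,e^{-\frac23\gamma^2t^3}\big]. \tag{9}$$

**Step 2: the dissipation spectrum.** Let
$$\mu_\eta=\sum_kd_k\,\delta_{\eta|k|},\qquad \mu=\sum_pb_p\operatorname{Law}(K_p).$$
For $0\le\varphi\in C_c([0,\infty))$, formulas (6), (9) and Fatou's lemma give
$$\liminf_{\eta\to0}\int\varphi\,d\mu_\eta\ \ge\ \sum_pb_p\,\mathbf E\int_0^\infty\varphi(|\gamma|t)\,2\gamma^2t^2e^{-\frac23\gamma^2t^3}dt=\int\varphi\,d\mu .$$
The equality follows from the substitution $X=\frac23\gamma^2t^3$, under which $|\gamma|t=K_p$.

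Hence $\liminf\mu_\eta(O)\ge\mu(O)$ for every open $O\subset[0,\infty)$. Both measures have total mass $b$. By the portmanteau theorem, $\mu_\eta\to\mu$ weakly.

**Step 3: parts 1 and 2.** By (5),
$$\Pi^\nu(\ell)=\sum_pb_pm(\ell|p|)-\int m(\ell\kappa/\eta)\,\mu_\eta(d\kappa).$$
Since $\mu(\{0\})=0$, the images of $\mu_\eta$ under $\log$ converge weakly on $\mathbb R$. The function $y\mapsto m(e^y)$ is bounded and uniformly continuous. Weak convergence is therefore uniform over its translates. This proves part 1.

If $\ell_\nu/\eta\to\infty$, then
$$R_\nu(\ell_\nu)=\int\frac{\mu_\eta(d\kappa)}{1+(\ell_\nu\kappa/\eta)^2}\to0,$$
and Lemma 2 gives the pathwise law.

Conversely, suppose the law holds with flux $b$ while $\ell_\nu/\eta\le r_0$ along a subsequence. Part 1 at $\ell=r\eta$ shows that $F(r)=\sum b_p\mathbf E\,m(rK_p)$ vanishes for $r>r_0$. By Young's inequality $K_p\le C(|N|+\sqrt X)$, so $K_p$ has all exponential moments. Since $m$ is entire and $|m(z)|\le e^{|z|}$, the function $F$ is entire. This contradicts $F(0)=b>0$.

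**Step 4: the energy.** By (6),
$$\frac{\nu}{\eta^2}\,\mathbf E\|u_3^\nu\|^2=2\sum_pb_p\int_0^\infty c_\eta(t,0)\,dt .$$
The substitution in Step 2 gives $2\int_0^\infty\mathbf Ee^{-\frac23\gamma^2t^3}dt=\mathbf EK_p^{-2}$. By (8), it remains to justify passing to the limit under the integral. We claim that for small $\eta$,
$$c_\eta(t,0)\le Ct^{-3/2}\qquad\text{for }1\le t\le t_\eta:=\eta^{-3/2}. \tag{10}$$
Granting this, (2) gives $\int_{t_\eta}^\infty c_\eta(t,0)\,dt\le C\eta^{9/4}\eta^{-2}\to0$. Since also $c_\eta(t,0)\le1$, dominated convergence on $[0,t_\eta]$ finishes the proof.

To prove (10), set $\xi=0$ and fix $n$ with $a_n>0$. Let $\zeta(\tau)$ be the coefficient of $\sin nx_2$ in $v(\tau,\cdot)$, and let $\rho$ be its autocovariance. Given $B$ and $B'$, the variable $D_\eta$ is centered Gaussian. Its conditional covariance with $\zeta(\eta^2t)$ is $J(B)-J(B')$, where
$$J(B)=\frac1\eta\int_0^t\rho(\eta^2r)\sin(\sqrt2n\eta B_r)\,dr .$$
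By Cauchy–Schwarz, its conditional variance is at least $(J(B)-J(B'))^2/\rho(0)$. So (7) gives
$$c_\eta(t,0)\le\mathbf E\exp\big(-c\,(J(B)-J(B'))^2\big).$$

Let $\mathcal G=\{\sup_{r\le t}|\sqrt2n\eta B_r|\le1\}$. Since $\eta^2t\le\eta^{1/2}$,
$$\mathbf P(\mathcal G^c)\le Ce^{-c\eta^{-1/2}}\le Ct^{-3/2}.$$
For the same reason, $\rho(\eta^2r)\ge\rho(0)/2$ for $r\le t$ when $\eta$ is small.

Write $B_r=\tilde B_r+rt^{-1/2}N'$, where $\tilde B$ is a Brownian bridge and $N'$ is an independent standard normal. For fixed $\tilde B$, the event $\mathcal G$ restricts $N'$ to an interval. On that interval,
$$\frac{\partial J}{\partial N'}=\sqrt2\,n\int_0^t\rho(\eta^2r)\cos(\sqrt2n\eta B_r)\,rt^{-1/2}\,dr\ge ct^{3/2}.$$
Changing variables from $N'$ to $J$ bounds the expectation over $\mathcal G$ by $Ct^{-3/2}$. This proves (10). ∎

## 6. Proof of Theorem B

If all the $h_i\cdot\nabla g_j$ vanish, then $\vartheta$ stays in the span of the $g_j$. Hence $V\cdot\nabla\vartheta=0$, and $\Pi^\nu\equiv0$ by Lemma 1.

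Assume from now on that some $h_i\cdot\nabla g_j$ is nonzero. We construct a field that tends to zero in $L^2$ but not in $H^1$. This forces dissipation to escape to high frequencies.

Let $V_z=\sum z_ih_i$ and let $\mathcal U_z(r)=e^{-rV_z\cdot\nabla}$, a unitary group on $L^2(\mathbb T^2)$. Let $Q_z$ be the orthogonal projection onto its invariant functions. Let $P_M$ be the Fourier projection onto $|k|\le M$. Recall that $\lambda=\nu^{-3/2}\to\infty$.

**Step 1: $\mathcal U_z$ has continuous spectrum on the range of $I-Q_z$.** We may assume $V_z\ne0$. Then $V_z=\nabla^\perp\psi$ for a nonconstant trigonometric polynomial $\psi$. Such a function has finitely many critical values, and its level sets have measure zero. So almost every orbit of the flow $\Phi^t$ of $V_z$ is periodic.

Suppose $f\circ\Phi^t=e^{i\omega t}f$ with $f\ne0$ and $\omega\ne0$. Almost every point of $\{f\ne0\}$ then has period in $(2\pi/\omega)\mathbb Z$. Hence, for some $T>0$, $\Phi^T$ is the identity on a set of positive measure. By analyticity it is the identity everywhere. Since $V_z$ has a zero, the lifted flow on $\mathbb R^2$ also satisfies $\tilde\Phi^T=\mathrm{id}$.

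Put $A=\frac1T\int_0^T\tilde\Phi^t\,dt$. The map $A-\mathrm{id}$ is periodic, so $\int_{\mathbb T^2}\det DA=1$. But $A$ is constant on orbits, so $(DA)V_z=0$ and $\det DA=0$ almost everywhere. This is a contradiction.

It follows that for fixed $z$ and $M$,
$$\omega_{L,M}(z):=\Big\|\frac1L\int_0^L(I-Q_z)\,\mathcal U_z(r)^*P_M\,\mathcal U_z(r)(I-Q_z)\,dr\Big\|_{\rm op}\to0\quad\text{as }L\to\infty. \tag{11}$$
Indeed, let $\varphi_k=(I-Q_z)e^{ik\cdot x}$. The squared Hilbert–Schmidt norm of this operator is
$$L^{-2}\int_0^L\!\!\int_0^L\sum_{|k|,|k'|\le M}\big|\langle\mathcal U_z(r-r')\varphi_k,\varphi_{k'}\rangle\big|^2\,dr\,dr',$$
which tends to zero by Wiener's theorem. Also $\omega_{L,M}\le1$.

**Step 2: $\mathbf E\|(I-Q_Z)\vartheta\|^2\to0$ as $\lambda\to\infty$.** Fix $r>0$ and a smooth function $\varphi$. Put $\varphi_\tau=\mathcal U_{Z(0)}(\lambda\tau-r)\varphi$. Testing the equation for $\vartheta$ against $\varphi_\tau$ gives
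$$\begin{aligned}\big\langle\vartheta(r/\lambda)-\mathcal U_{Z(0)}(r)\vartheta(0),\varphi\big\rangle
={}&\int_0^{r/\lambda}\big\langle\vartheta,\ \lambda(V(\tau)-V(0))\cdot\nabla\varphi_\tau+\Delta\varphi_\tau\big\rangle\,d\tau\\
&+\sum_j\int_0^{r/\lambda}\langle g_j,\varphi_\tau\rangle\,d\beta_j .\end{aligned}$$
Condition on $Z$, which does not depend on $\lambda$. By (4) and the continuity of $V$, the conditional second moment tends to zero almost surely. It is also at most $4b\|\varphi\|^2$. By dominated convergence, for fixed $L$ and $M$,
$$\frac1L\int_0^L\mathbf E\big\|P_M\big(\vartheta(r/\lambda)-\mathcal U_{Z(0)}(r)\vartheta(0)\big)\big\|^2dr\to0 .$$

Split $\vartheta(0)$ using $Q_{Z(0)}$. Stationarity, the triangle inequality and the bound $\mathbf E\|(I-P_M)\vartheta\|^2\le b/M^2$ give
$$(\mathbf E\|\vartheta\|^2)^{1/2}\le(\mathbf E\|Q_Z\vartheta\|^2)^{1/2}+\big(b\,\mathbf E\,\omega_{L,M}(Z)\big)^{1/2}+\frac{\sqrt b}{M}+o(1).$$
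Let $\lambda\to\infty$, then $L\to\infty$ using (11), then $M\to\infty$. Since
$$\|\vartheta\|^2=\|Q_Z\vartheta\|^2+\|(I-Q_Z)\vartheta\|^2$$
and $\mathbf E\|\vartheta\|^2\le b$, the claim follows.

**Step 3: a lower bound in $H^1$.** At $z=0$ we have $\partial_{z_i}\mathcal U_z(1)g_j=-h_i\cdot\nabla g_j$. So $\mathcal U_z(1)g_j\ne g_j$ for some $j$ and all $z$ in a nonempty open set. Choose a nonzero smooth function $\chi$ with compact support in that set, and define
$$T_z=\chi(z)\big(\mathcal U_z(1)-I\big),\qquad \Psi=T_Z\vartheta .$$
Since $Z$ has a positive density, $c_0:=\sum_j\mathbf E\|T_Zg_j\|^2>0$. Since $T_zQ_z=0$, Step 2 gives
$$\mathbf E\|\Psi\|^2\to0. \tag{12}$$

The operator $\mathcal U_z(1)$ is composition with a smooth diffeomorphism depending smoothly on $z$. Thus $T_z$ is bounded on each $H^s$, and its $z$-derivatives of order $l$ map $H^s$ to $H^{s-l}$. These bounds are uniform in $z$.

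Apply Itô's formula to $\|\Psi\|^2$. Because $T_z$ commutes with $V_z\cdot\nabla$, the term containing $\lambda$ is $-2\lambda\langle\Psi,V\cdot\nabla\Psi\rangle=0$. Let $\mathcal L=\sum_i(\frac12\partial_{z_i}^2-\Lambda_iz_i\partial_{z_i})$. Stationarity gives
$$0=2\,\mathbf E\big\langle\Psi,\ T_Z\Delta\vartheta+(\mathcal LT)_Z\vartheta\big\rangle+\sum_i\mathbf E\|(\partial_{z_i}T)_Z\vartheta\|^2+c_0 .$$
The stochastic integrals have mean zero by the Burkholder–Davis–Gundy inequality. Indeed, their integrands are bounded by $C\|\vartheta\|(1+\|\nabla\vartheta\|)$, and the Itô energy identity gives $\mathbf E\sup_{[0,1]}\|\vartheta\|^2<\infty$.

The pairing is bounded in absolute value by $C\|\Psi\|_{H^1}\|\nabla\vartheta\|$, and the middle term is nonnegative. By (4),
$$\mathbf E\|\Psi\|_{H^1}^2\ge c_1>0\qquad\text{uniformly in }\lambda. \tag{13}$$

**Step 4: conclusion.** Let $M\ge1$ and $\vartheta_>=(I-P_M)\vartheta$. By interpolation,
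$$\|T_ZP_M\vartheta\|_{H^1}^2\le\|T_ZP_M\vartheta\|\,\|T_ZP_M\vartheta\|_{H^2}\le C\big(\|\Psi\|+\|\vartheta_>\|\big)M\|\nabla\vartheta\|.$$
Also $M\|\vartheta_>\|\le\|\nabla\vartheta_>\|$ and $\|T_Z\vartheta_>\|_{H^1}\le C\|\nabla\vartheta_>\|$. Therefore
$$\|\Psi\|_{H^1}^2\le C\big(M\|\Psi\|+\|\nabla\vartheta_>\|\big)\|\nabla\vartheta\|,$$
with $C$ independent of $M$ and $\lambda$. Take expectations and use (4), (12) and (13). We obtain $\phi_0>0$ such that
$$\liminf_{\nu\to0}\sum_{|k|>M}d_k\ge\phi_0\qquad\text{for every }M .$$

Pass to a subsequence along which $d_k\to d_k^0$ for every $k$. Since $\sum d_k=b$, the number $\phi=b-\sum d_k^0$ lies in $[\phi_0,b]$. For each fixed $\ell>0$,
$$\sum_k\frac{|d_k-d_k^0|}{1+\ell^2|k|^2}\to0 .$$
This remains true with $\ell=\ell_\nu$ if $\ell_\nu\to0$ slowly enough. Then (5) gives, uniformly for $\ell\ge\ell_\nu$,
$$\Pi^\nu(\ell)=\sum_k(\varepsilon_k-d^0_k)\,m(\ell|k|)+o(1).$$
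The sum tends to $\phi$ as $\ell\to0$, so the law holds with flux $\phi$. ∎
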